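# Kinetic theory of stochastically forced systems with long-range interactions: Exact results in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spatially homogeneous system with long-range interactions, stirred by a weak random field and damped by a friction, obeys a nonlinear Fokker-Planck equation whose diffusion coefficient is dressed by the dielectric function. Whether its solutions reach a steady state has remained an open question. We study this equation in one dimension, keeping collective effects to all orders. For an arbitrary potential and forcing spectrum, we prove that the evolution is a contraction. There is at most one steady state, and it attracts exponentially every solution that exists for all times. We construct such solutions at weak coupling. At strong coupling there may be no steady state, and then no solution survives. This happens for a plasma forced at scales larger than its Debye length. When a single wavenumber is forced, we transform the kinetic equation exactly into the heat equation. We obtain the steady state in terms of parabolic cylinder functions and show that it is smooth precisely when $k\lambda_D>1$ for a plasma, and when $T>T_c$ for the HMF model.

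## I. Introduction

Plasmas, stellar systems and toy models such as the Hamiltonian mean field (HMF) model evolve slowly through a succession of stable steady states of the Vlasov equation [1]. When the system is isolated and spatially homogeneous, this evolution is governed by the Lenard-Balescu equation. In one dimension the Lenard-Balescu collision term vanishes, and the relaxation is postponed to the order $1/N^2$ [2,3]. Even a very weak external perturbation can then control the evolution.

The effect of a random field that is white in time was calculated by Chavanis [2] and by Nardini *et al.* [4,5]. They obtained a Fokker-Planck equation whose diffusion coefficient is a functional of the distribution function. This "secular dressed diffusion" equation has since been developed for inhomogeneous systems [6,7] and used to explain power-law tails in plasmas [8]. Little is known about its solutions. Ref. [2] leaves open whether they reach a steady state. Ref. [5] gives the evolution of the energy and the Gaussian character of the tails. It also computes steady states by a numerical iteration, and observes without proof that the outcome does not depend on the starting point. Ref. [8] relies on asymptotic estimates and numerical integration. We know of no earlier exact solution with collective effects, nor of any proof of uniqueness or convergence.

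In this paper, we obtain such results in one dimension. In Sec. II, we show that the kinetic equation becomes a *local* equation in the complex velocity plane. In Sec. III, we consider an arbitrary forcing. We prove that the solutions contract towards each other, and we give conditions under which a steady state does or does not exist. In Sec. IV, we solve the equation for a monochromatic forcing and determine the critical coupling exactly.

Several of our tools come from other fields. Fourier metrics were introduced in kinetic theory in [9]. Hodograph transformations are known to linearize local diffusion equations with a coefficient $1/u^2$ [10,11]. The change of variable that we use appears in the theory of Benney's equations [12] and in free probability [13]. The Burgers equation to which it leads, and its linearization, are familiar from Dyson's Brownian motion [14-16]. Two nontrivial theorems, from [13] and [19], are stated where they are needed.

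## II. The kinetic equation

### A. Dressed diffusion and friction

We take $d=1$ and $m=k_B=1$. We write the distribution function as $\rho f(v,t)$ with $\int f\,dv=1$. The potential of interaction enters through the coupling $c(k)=2\pi\rho\,\hat u(k)$, which is positive for a repulsive mode. For a plasma, $c=\omega_P^2/k^2$. For the attractive HMF model, $c(\pm1)=-1/2$ and the other couplings vanish. On the upper half-plane $\mathbb H$, we introduce the Cauchy transform $g$, which gives the dielectric function for $k>0$:

$$g(z,t)=\int\frac{f(v,t)}{z-v}\,dv,\qquad \epsilon(k,kz)=1+c(k)\,g'(z,t).\tag{1}$$

For a random potential of spectrum $P(k)$ and a friction coefficient $\xi$, the kinetic equation of [2] is

$$\frac{\partial f}{\partial t}=\frac{\partial}{\partial v}\left(D[f]\frac{\partial f}{\partial v}+\xi vf\right),\qquad D[f]=\frac1{4\pi}\int\frac{k^2P(k)}{|\epsilon(k,kv)|^2}\,dk=\int\frac{\Pi(dc)}{|1+c\,g'(v+i0)|^2}.\tag{2}$$

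Here $\Pi$ is the image of the measure $k^2P(k)\,dk/4\pi$ by the map $k\mapsto c(k)$. For a periodic system, the integral over $k$ is a sum. The equation of [4,5] is equivalent to Eq. (2) (see Appendix A).

We assume that $\Pi$ is finite, nonzero and supported in an interval $[-c_*,c_*]$, and that the initial energy is finite. Unless otherwise stated, $\xi>0$. We define

$$\Pi_n=\int c^n\,\Pi(dc),\qquad D_0=\Pi_0,\qquad T=\frac{D_0}{\xi},\qquad \bar c=\frac{\Pi_1}{D_0}.\tag{3}$$

### B. A local equation in the complex plane

Let us introduce the function

$$\Phi(p)=\int\frac{p}{1+cp}\,\Pi(dc),\qquad {\rm Im}\,\Phi(p)={\rm Im}\,p\int\frac{\Pi(dc)}{|1+cp|^2}.\tag{4}$$

We call *classical solution* a weakly continuous family of probability distributions that satisfies Eq. (2) in the sense of distributions and has the following properties for $t>0$:

(i) $g'$ is continuous in $(z,t)$ up to the real axis;

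(ii) the forced modes are Vlasov stable, i.e. $1+cg'\ne0$ on $\overline{\mathbb H}$ for every $c$ in the support of $\Pi$;

(iii) $\Phi(g')$ is bounded in $z$, locally uniformly in $t$.

On the real axis, ${\rm Im}\,g'=-\pi\,\partial_vf$. Equation (4) then gives

$$D[f]\,\frac{\partial f}{\partial v}=-\frac1\pi\,{\rm Im}\,\Phi\big(g'(v+i0)\big).\tag{5}$$

The diffusion current is therefore the imaginary part of an analytic function. Now, a function $H$ that is analytic in $\mathbb H$ with a bounded imaginary part obeys the Schwarz formula

$$H'(z)=\frac1\pi\int\frac{{\rm Im}\,H(v+i0)}{(v-z)^2}\,dv.\tag{6}$$

We multiply Eq. (2) by $1/(z-v)$ and integrate by parts, which is allowed since the current is bounded. Using Eqs. (5) and (6), we obtain

$$\frac{\partial g}{\partial t}=\frac{\partial}{\partial z}\Big[\Phi(g')+\xi zg\Big].\tag{7}$$

We call *weak solution* a weakly continuous family of probability measures that satisfies Eq. (7) in $\mathbb H$, with $1+cg'\neq0$ in the open half-plane for every $c$ in the support of $\Pi$. Dirac peaks and marginally stable states are allowed. Every classical solution is a weak solution. Conversely, the imaginary part of Eq. (7) on the real axis shows that a weak solution with properties (i)-(iii) is classical. In the following, "solution" and "steady state" are understood in the weak sense unless we specify otherwise.

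### C. Fourier transform and moments

In terms of the characteristic function $\varphi(s,t)=\int e^{-isv}f\,dv$, we have

$$g=-i\int_0^\infty e^{isz}\varphi\,ds,\qquad g'=\int_0^\infty e^{isz}\,s\varphi\,ds.\tag{8}$$

Since $|g'|\le({\rm Im}\,z)^{-2}$, we can expand $\Phi$ in powers of $g'$ when ${\rm Im}\,z>\sqrt{c_*}$. Inverting the Laplace transform in Eq. (7), we get for $s\ge0$

$$\frac{\partial\varphi}{\partial t}+\xi s\frac{\partial\varphi}{\partial s}+D_0s^2\varphi=-sR[\varphi],\qquad R[\varphi]=\sum_{n\ge1}(-1)^n\,\Pi_n\,(s\varphi)^{*(n+1)}.\tag{9}$$

The star denotes the convolution $\int_0^sF(s')G(s-s')\,ds'$. Since $|\varphi|\le1$, the $n$-th term is bounded by $D_0c_*^ns^{2n+1}/(2n+1)!$. The series thus converges for all $s$, and $R=O(s^3)$. Equation (9) is to be read as an ordinary differential equation along the characteristics $s_\tau=se^{-\xi(t-\tau)}$.

The value of $R$ at $s$ involves $\varphi$ only on $[0,s]$. Expanding Eq. (9) in powers of $s$, we therefore find a closed triangular system for the moments $m_n=\int v^nf\,dv$, when they are initially finite. For example,

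$$\dot m_1=-\xi m_1,\qquad \dot m_2=2D_0-2\xi m_2,\qquad \dot m_4=12D_0m_2+4\Pi_1-4\xi m_4.\tag{10}$$

The second equation is the energy balance of [5]. It identifies $T$ with the final kinetic temperature.

## III. Relaxation for an arbitrary forcing

### A. Contraction of the solutions

For $a\ge0$, we define the distance

$$d_a(f_1,f_2)=\sup_{s>0}\frac{|\varphi_1(s)-\varphi_2(s)|}{s^a\,e^{\lambda s}},\qquad\lambda=2\sqrt{c_*}.\tag{11}$$

Let us consider two solutions whose initial distance $d_a(0)$ is finite, and set $\Delta=\varphi_1-\varphi_2$. Let $M_a$ be the supremum of $e^{a\xi t}|\Delta|/(s^ae^{\lambda s})$ over a rectangle $0<s\le s_1$, $0\le t\le t_1$.

The difference of the $(n+1)$-fold convolutions in Eq. (9) is a sum of $n+1$ terms. Each contains one factor $s\Delta$ and $n$ factors bounded by $s$. Since $\int_0^\infty se^{-\lambda s}ds=1/4c_*$ and $\sum_{n\ge1}(n+1)4^{-n}=7/9$, we obtain

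$$\big|R[\varphi_1]-R[\varphi_2]\big|\le\frac79\,D_0\,M_a\,e^{-a\xi t}s^{a+1}e^{\lambda s}.\tag{12}$$

We first check that $M_a$ is finite. Clearly $M_0\le2$. If $M_{a'}$ is finite, Eqs. (9) and (12) give $|\Delta(s,t)|\le|\Delta(se^{-\xi t},0)|+Cs^{a'+2}$ on the rectangle. The exponent $a'$ can therefore be raised by steps of $2$ until it reaches $a$.

Along a characteristic, $e^{-a\xi\tau}s_\tau^a$ is constant and $e^{\lambda s_\tau}\le e^{\lambda s}$. Integrating the equation for $\Delta$, we find that

$$\frac{e^{a\xi t}|\Delta(s,t)|}{s^ae^{\lambda s}}\le E\,d_a(0)+(1-E)\,\frac79M_a,\qquad E=\exp\left(-D_0\int_0^ts_\tau^2\,d\tau\right).\tag{13}$$

Hence $M_a\le\max\{d_a(0),7M_a/9\}$, which implies $M_a\le d_a(0)$. The rectangle being arbitrary, we conclude that *any two solutions satisfy*

$$d_a\big(f_1(t),f_2(t)\big)\le e^{-a\xi t}\,d_a\big(f_1(0),f_2(0)\big).\tag{14}$$

No assumption has been made on the sign or on the strength of the interaction. The proof also holds for $\xi=0$. In particular, the solution of the initial value problem is unique.

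### B. Convergence towards the steady state

Let $f$ be a solution defined for all $t\ge0$. For $s\le1$, Eq. (9) gives $|\varphi(s,t)-\varphi(se^{-\xi t},0)|\le Cs^2$, with a constant independent of $t$. Since the initial energy is finite, it follows that $|\varphi(s,t)-1|\le C's$ for all $s$ and $t$. Applying Eq. (14) to the solutions $f(t)$ and $f(t+t')$, we get

$$d_1\big(f(t+t'),f(t)\big)\le2C'e^{-\xi t}.\tag{15}$$

Therefore, $\varphi$ converges locally uniformly. By Lévy's theorem, its limit is the characteristic function of a probability measure $f_\infty$, and $g$ converges locally uniformly in $\mathbb H$. By Hurwitz's theorem, $1+cg_\infty'$ has no zero in $\mathbb H$. We can then pass to the limit in Eq. (7) integrated over $[t,t+1]$, which shows that $f_\infty$ is a steady state.

Any steady state satisfies $\xi\varphi'=-D_0s\varphi-R[\varphi]$, so that $\varphi=1+O(s^2)$. Two steady states are thus at a finite distance $d_1$, and Eq. (14) forces them to coincide.

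We conclude that *there is at most one steady state. Every solution that exists for all times converges to it, with $d_1(f(t),f_\infty)\le e^{-\xi t}d_1(f(0),f_\infty)$. If there is no steady state, no solution exists for all times.*

Multistability and sustained oscillations are therefore excluded. The rate $\xi$ is optimal, as shown by the equation for $m_1$.

### C. The shape of the steady state

The steady state is even, since it is unique and Eq. (7) is invariant under $v\to-v$. Integrating Eq. (7), and fixing the constant at $z\to i\infty$, we obtain

$$\Phi(g')=-\xi h,\qquad h(z)\equiv zg-1=\int\frac{v^2f_\infty(v)}{z^2-v^2}\,dv.\tag{16}$$

The equation $\xi\varphi'=-D_0s\varphi-R[\varphi]$ determines the expansion of $\varphi$ at the origin. It shows that the fourth moment is finite and that

$$m_2=T,\qquad m_4=3T^2+\bar c\,T.\tag{17}$$

The excess kurtosis is thus exactly $\bar c/T$.

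In the open first quadrant, Eq. (16) gives ${\rm Im}\,h<0$. By Eq. (4), this implies

$${\rm Im}\,g'(v+iy)>0\qquad(v>0,\ y>0).\tag{18}$$

Hence the Poisson average $-{\rm Im}\,g(v+iy)/\pi$ of $f_\infty$ decreases for $v>0$. Letting $y\to0$, we find that *the steady state is single-humped*. More precisely, $f_\infty=q\,\delta(v)+\tilde f(v)$, where $q\ge0$ and $\tilde f$ is an even density that does not increase with $|v|$.

### D. Absence of steady state at strong coupling

We first consider attractive interactions. An even single-humped distribution is a mixture of centered waterbags. For a waterbag $m_4=\frac95m_2^2$, so the Cauchy-Schwarz inequality gives $m_4\ge\frac95m_2^2$ for a mixture. Comparing with Eq. (17), we see that *there is no steady state when*

$$\bar c<-\frac65\,T.\tag{19}$$

We now assume that all the forced modes are repulsive, with $\int\Pi(dc)/c^2<\infty$, and we define

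$$\chi=\frac1\xi\int\frac{\Pi(dc)}{c}.\tag{20}$$

On the imaginary axis, a steady state satisfies

$$g(iy)=-i\left[\frac qy+J(y)\right],\qquad J(y)=\int\frac{\tilde f(yx)}{1+x^2}\,dx.$$

The function $J$ is nonnegative and nonincreasing, and $yJ(y)\to0$ for $y\to0$. In particular, $p\equiv g'(iy)=q/y^2-J'(y)\ge q/y^2$. Equation (16) becomes

$$q+yJ(y)=1-\chi+\frac1\xi\int\frac{\Pi(dc)}{c\,(1+cp)}.\tag{21}$$

Suppose that $\chi<1$. Letting $y\to0$, we get $q\ge1-\chi>0$. The integral in Eq. (21) is then $O(y^2)$, so that $q=1-\chi$ and $J(y)=O(y)$. Since $J$ is nonincreasing, it vanishes identically. This implies $q=1$, which contradicts $\chi>0$.

Suppose next that $\chi=1$. For a classical steady state, $q=0$ and $p$ remains bounded as $y\to0$. The two sides of Eq. (21) would then have different limits.

Therefore, *there is no steady state when $\chi<1$, and no classical steady state when $\chi=1$.* For a plasma,

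$$\chi=\overline{k^2}\,\lambda_D^2,\qquad\overline{k^2}=\frac{\int k^4P(k)\,dk}{\int k^2P(k)\,dk},\qquad\lambda_D^2=\frac{T}{\omega_P^2}.\tag{22}$$

When the plasma is forced at scales larger than $\lambda_D$, in the sense that $\chi<1$, no solution of Eq. (2) can be continued for all times.

### E. Existence at weak coupling

The situation is different when the coupling is weak. Let us assume that, for some $S$,

$$|\varphi(s,0)|\le\min\{1,(S/s)^4\},\qquad\frac8T\le S^2\le\frac1{96\,c_*}.\tag{23}$$

We prove in Appendix B that *there is then a classical solution for all times, and $f$ and $\partial_vf$ converge uniformly, as $e^{-\xi t}$, to a classical steady state.*

A Maxwellian of temperature $T$ satisfies the first condition with $S^2=8/T$. A classical steady state therefore exists for every spectrum when $c_*\le T/768$. This constant is far from optimal. We now turn to a case where the threshold can be found exactly.

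## IV. Monochromatic forcing

### A. Reduction to the heat equation

We assume that all the forced modes have the same coupling $c\neq0$, so that $\Phi(p)=D_0p/(1+cp)$. This is the case when a single wavenumber $|k|$ is forced, whatever the potential. We set $\theta=c/T$ and $\epsilon=1+cg'$.

We take as a new variable the primitive of the dielectric function:

$$w=z+c\,g(z,t),\qquad\frac{\partial w}{\partial z}=\epsilon.\tag{24}$$

For ${\rm Im}\,w>3\sqrt{|c|}$, the map $z\mapsto w-cg(z,t)$ is a contraction of the half-plane ${\rm Im}\,z\ge2\sqrt{|c|}$. Equation (24) thus has an analytic inverse $z=Z(w,t)$. We define $\gamma(w,t)=g(Z,t)$, so that $Z=w-c\gamma$.

The chain rule gives $\partial_z=\epsilon\,\partial_w$, $\partial_tg=\epsilon\,\partial_t\gamma$ and $\Phi(g')=D_0\,\partial_w\gamma$. The dielectric function then drops out of Eq. (7), which becomes the Burgers equation

$$\frac{\partial\gamma}{\partial t}=\frac{\partial}{\partial w}\left[D_0\frac{\partial\gamma}{\partial w}+\xi\,(w-c\gamma)\,\gamma\right].\tag{25}$$

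We make the Cole-Hopf substitution $\gamma=-\partial_w\psi/(\theta\psi)$. After multiplying $\psi$ by a suitable function of time, we get

$$\frac{\partial\psi}{\partial t}=D_0\frac{\partial^2\psi}{\partial w^2}+\xi w\frac{\partial\psi}{\partial w}.\tag{26}$$

This is the heat equation in the variables $e^{\xi t}w$ and $T(e^{2\xi t}-1)/2$. Since $\gamma$ is bounded, $\psi$ grows at most exponentially, and the uniqueness theorem for the heat equation applies on horizontal lines. We conclude that *every solution is given, for ${\rm Im}\,w>3\sqrt{|c|}$, by*

$$g\big(w-c\gamma,t\big)=\gamma=-\frac{\partial_w\psi}{\theta\,\psi},\qquad\psi(w,t)=\Big\langle\psi_0\Big(e^{\xi t}w+\sqrt{T(e^{2\xi t}-1)}\,X\Big)\Big\rangle.\tag{27}$$

Here $\psi_0=\exp[-\theta\int^w\gamma(w',0)\,dw']$, and the brackets denote an average over a standard Gaussian variable $X$. Equation (27) determines $g$ on an open set, hence it determines $f$.

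### B. Global solutions for an attractive interaction

We take $c=-b$ with $0<b<T$, and we set $\alpha=b/T$. We shall use the following theorem of Biane [13]. Let $\nu$ be a probability measure with Cauchy transform $\gamma$. Then $Z(w)=w+b\gamma(w)$ maps the domain

$$\Omega=\left\{w\in\mathbb H:\ b\int\frac{\nu(dx)}{|w-x|^2}<1\right\}\tag{28}$$

conformally onto $\mathbb H$, and extends to a homeomorphism of the closures. Moreover, the relation $g(Z(w))=\gamma(w)$ defines the Cauchy transform $g$ of a probability distribution. This distribution, denoted $\nu\boxplus\sigma_b$, is the free convolution of $\nu$ with the semicircle law of variance $b$.

We choose $f(0)=\nu_0\boxplus\sigma_b$, where $\nu_0$ is *any* probability measure of finite variance. Then

$$\psi_0(w)=\exp\left[\alpha\int\ln(w-x)\,\nu_0(dx)\right].\tag{29}$$

We show in Appendix C that, for $t>0$, the function $\gamma$ of Eq. (27) is the Cauchy transform of a continuous and strictly positive probability density $\nu_t$. It solves Eq. (25) in the whole of $\mathbb H$. Reversing the steps of Sec. IV A, we find that

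$$f(t)=\nu_t\boxplus\sigma_b\tag{30}$$

solves Eq. (7) for all times.

Let us check that this solution is classical. Since $\nu_t$ is strictly positive, the integral in Eq. (28) diverges near the real axis, so that $\overline\Omega\subset\mathbb H$. On $\overline\Omega$, the triangle inequality is strict and gives $|b\,\partial_w\gamma|<1$. Hence $1/\epsilon=1+b\,\partial_w\gamma$ lies in the open disk of center $1$ and radius $1$, i.e.

$${\rm Re}\,\epsilon>\frac12.\tag{31}$$

By the implicit function theorem, $g$ is analytic across the real axis and smooth in $t$. Finally, $|\Phi(g')|=D_0|\partial_w\gamma|<D_0/b$.

Therefore, *for all $0<b<T$, Eq. (30) gives an infinite-dimensional family of classical solutions that exist for all times.* They converge to the steady state by Sec. III B. Equation (31) also implies the stability of every unforced mode whose coupling lies in $[-b,0]$.

*Remark:* When $\xi=0$, Eq. (25) is itself the heat equation. For any $b>0$, Eq. (30) then holds with $\nu_t$ equal to the ordinary convolution of $\nu_0$ with a Gaussian of variance $2D_0t$.

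### C. The steady state

In the variable $w$, Eq. (16) is the Riccati equation

$$T\gamma'+w\gamma-c\gamma^2=1.\tag{32}$$

To solve it, we introduce

$$\Psi_\theta(w)=\big\langle(w+\sqrt T\,X)^{-\theta}\big\rangle,\qquad\gamma_\theta=-\frac{\Psi_\theta'}{\theta\,\Psi_\theta}=\frac{\Psi_{\theta+1}}{\Psi_\theta}.\tag{33}$$

A Gaussian integration by parts gives $\Psi_{\theta-1}=w\Psi_\theta+T\Psi_\theta'$, that is

$$\frac1{\gamma_{\theta-1}}=w-\theta T\gamma_\theta.\tag{34}$$

Differentiating the same identity, we get $T\Psi_\theta''+w\Psi_\theta'+\theta\Psi_\theta=0$. Hence $\gamma_\theta$ solves Eq. (32).

It is the only solution that is $O(1/y)$ along $w=iy$. Indeed, the difference $\Delta$ of two such solutions obeys $T\,d\Delta/dy=[y+O(1/y)]\Delta$, so it diverges unless it vanishes. Any steady state is therefore obtained by inverting the function

$$Z(w)=w-c\gamma_\theta(w)=i\sqrt T\;\frac{\mathcal D_{1-\theta}(-iw/\sqrt T)}{\mathcal D_{-\theta}(-iw/\sqrt T)},\tag{35}$$

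where $\mathcal D_\mu$ is the parabolic cylinder function. If $w(z)$ denotes the branch of the inverse that behaves like $z$ for $z\to i\infty$, then

$$f_\infty(v)=-\frac1{\pi c}\,{\rm Im}\,w(v+i0).\tag{36}$$

For $\theta>-1$, $\gamma_\theta$ is the Cauchy transform of the Askey-Wimp-Kerov distribution $\mu_\theta$ [17,18]. This distribution is centered with variance $(1+\theta)T$, and its continued fraction is generated by Eq. (34).

### D. The critical coupling

It remains to determine when Eq. (36) defines a steady state. We choose units such that $T=1$, and we write $b=-\theta$ in the attractive case.

• For $-1<\theta<0$, Appendix C with $\nu_0=\delta$ shows that $\mu_\theta$ has a continuous and strictly positive density. The argument of Sec. IV B then proves that $f_\infty=\mu_\theta\boxplus\sigma_b$ is a classical steady state.

• For $\theta=-1$, we have $\gamma_\theta=1/w$. The steady state is the semicircle $f_\infty=\sqrt{4-v^2}/2\pi$. It is not classical because its derivative diverges at the edges.

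• For $\theta<-1$, there is no steady state. By Eq. (19), it suffices to treat $1<b<2$. According to Eq. (34), $\gamma_\theta=1/A$ with

$$A(w)=w+(b-1)\,\gamma_{\theta+1}(w).$$

By Appendix C, $\gamma_{\theta+1}$ is continuous with a strictly negative imaginary part on $\overline{\mathbb H}$. It is also bounded there, because $\Psi_{\theta+2}$ is bounded and $\Psi_{\theta+1}\sim w^{b-1}$ at infinity. We can therefore choose $x$ so large that $|A|^2>b$ on the half-line $w=x+iy$, $y\ge0$. On this half-line ${\rm Im}\,A<y$, so that

$${\rm Im}\,Z=y-b\,\frac{{\rm Im}\,A}{|A|^2}>0\qquad(y>0).$$

If a steady state existed, the identity $g(Z(w))=1/A(w)$, valid for large $y$, would extend analytically to all $y>0$. Since ${\rm Im}\,g<0$ in $\mathbb H$, we would have ${\rm Im}\,A>0$ for all $y>0$. This contradicts ${\rm Im}\,A(x)=(b-1)\,{\rm Im}\,\gamma_{\theta+1}(x)<0$.

• For $0<\theta\le1$, Eq. (34) shows that $1/Z$ is the Cauchy transform of $\mu_{\theta-1}$. Belinschi *et al.* [19] have proved that $\mu_\kappa$ is freely infinitely divisible for $-1\le\kappa\le0$. For a centered law of variance $\theta$, this means that the inverse of its reciprocal Cauchy transform extends to $\mathbb H$ in the form $w(z)=z+\theta g(z)$, where $g$ is the Cauchy transform of a probability measure [20]. Equation (32) gives $Z'=1+\theta h$. By analytic continuation,

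$$(1+\theta g')(1+\theta h)=1\qquad(z\in\mathbb H).\tag{37}$$

Thus $\epsilon$ has no zero in $\mathbb H$ and Eq. (16) holds. We have obtained a steady state.

Let us show that it is classical when $\theta<1$. By Eq. (18), ${\rm Re}\,g(v+iy)$ decreases with $y$ for $v>0$. Since it vanishes for $y\to\infty$, it is positive. Hence ${\rm Re}(zg)=v\,{\rm Re}\,g-y\,{\rm Im}\,g>0$ in the first quadrant and, by symmetry, in $\mathbb H$. Equation (37) then gives

$${\rm Re}\,\frac1\epsilon=1-\theta+\theta\,{\rm Re}(zg)>1-\theta.\tag{38}$$

It follows that $g'$ is bounded, so that $g$ and $h$ extend continuously to the real axis. The same is true of $\epsilon=1/(1+\theta h)$, which does not vanish there. This proves (i) and (ii).

On the real axis, $f_\infty'=-v|\epsilon|^2f_\infty$. Moreover, $v^2f_\infty$ is bounded, since $f_\infty$ is bounded and single-humped with finite variance. The function $vf_\infty$ is thus integrable and Lipschitz. Its Cauchy transform $h$ is consequently bounded, which proves (iii).

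For $\theta=1$, the steady state is not classical, by Sec. III D with $\chi=1/\theta$. It is the measure that generates the Gaussian law in free probability, which has been studied in [21].

• For $\theta>1$, there is no steady state, by Sec. III D.

In summary, *for a monochromatic forcing, a steady state exists if and only if $|c|\le T$, and it is classical if and only if*

$$|c|<T.\tag{39}$$

*It is given by Eqs. (35) and (36). When $|c|>T$, no solution exists for all times.*

The two ends of this interval are of a different nature. Since $h(0)=-1$ for a classical steady state, Eq. (16) gives its static dielectric constant:

$$\epsilon(k,0)=\frac{T}{T-c}.\tag{40}$$

This differs from the Debye-Hückel value $1+c/T$ of a thermal bath. For a plasma, condition (39) reads $k\lambda_D>1$. As the threshold is approached, the slow particles become completely screened from the forcing and $D(0)\to0$.

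For the HMF model forced on the mode $k=1$, condition (39) reads $T>1/2$. This is the critical temperature $T_c$ of statistical equilibrium. However, the steady state does not become Vlasov unstable as $T\to T_c$, since ${\rm Re}\,\epsilon>1/2$ throughout. The branch ends on the semicircle distribution.

## V. Conclusion

We have shown that the one-dimensional dressed diffusion equation is local in the complex velocity plane and triangular in Fourier space. This settles the question raised in [2] for every solution that exists for all times: it converges exponentially, and the limit does not depend on the initial condition. We have also shown that friction does not guarantee the existence of a steady state. For a monochromatic forcing, we have linearized the equation and obtained the steady state and its domain of existence exactly.

These results have some limits. We have taken Eq. (2) as our starting point, and we do not describe what the $N$-body system does after this equation breaks down. Time-dependent global solutions have been constructed only at weak coupling and for the family (30). In the other cases, the convergence is conditional on the existence of the solution. For a general spectrum, a gap remains between our necessary conditions and our sufficient condition for a steady state.

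In $d>1$, our results apply to the marginal distributions when the forced wavevectors lie along orthogonal axes and the Lenard-Balescu term is negligible, since each marginal then obeys Eq. (2). The case of an isotropic forcing remains open.

## Appendix A: The two forms of the diffusion coefficient

The diffusion coefficients of [2] and [4,5] were initially thought to be different. For completeness, we check that they agree. In [5], the bare contribution of each mode is multiplied by

$$1+c\,\mathcal P\!\int\frac{f'(v')}{v'-v}\left[\frac1{|\epsilon(v)|^2}+\frac1{|\epsilon(v')|^2}\right]dv',\tag{A1}$$

where $\epsilon(v)=1+cg'(v+i0)$ and $f$ is smooth, stable and rapidly decreasing. By Eq. (1), the first term in the bracket contributes $(1-{\rm Re}\,\epsilon)/|\epsilon|^2$. Since ${\rm Im}(1/\epsilon)=\pi cf'/|\epsilon|^2$, the Kramers-Kronig relation for $1/\epsilon$ shows that the second term contributes ${\rm Re}\,\epsilon/|\epsilon|^2-1$. The total is $1/|\epsilon|^2$, as in Eq. (2).

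## Appendix B: Global solutions at weak coupling

We set $B(s)=\min\{1,(S/s)^4\}$ and $\beta=sB$. Then $\int_0^\infty\beta\,ds=S^2$. Since $s^3\beta$ is nondecreasing, $\beta(s')\le8\beta(s)$ for $s/2\le s'\le s$. Hence $\beta*\beta\le16S^2\beta$, and Eq. (23) gives $c_*^n\beta^{*(n+1)}\le6^{-n}\beta$.

We consider the continuous functions $\varphi(s,t)$, defined for $s,t\ge0$, such that $|\varphi|\le B$. With the norm $\|\varphi\|=\sup|\varphi|/B$, they satisfy

$$|R[\varphi]|\le\frac15D_0\beta,\qquad\big|R[\varphi_1]-R[\varphi_2]\big|\le\frac{11}{25}D_0\beta\,\|\varphi_1-\varphi_2\|.\tag{B1}$$

Since $S^2\ge8/T$, we have $d\ln B/d\tau\ge-D_0s_\tau^2/2$ along the characteristics. If $\varphi$ solves Eq. (9) with a prescribed source such that $|R|\le\kappa D_0\beta$, it follows that

$$\frac d{d\tau}\frac{|\varphi|}{B}\le-\frac12D_0s_\tau^2\left(\frac{|\varphi|}B-2\kappa\right).\tag{B2}$$

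Therefore $|\varphi|/B$ never exceeds the larger of $2\kappa$ and its initial value. The iteration of Eq. (9) thus preserves the set $|\varphi|\le B$ and is a contraction of ratio $22/25$. Its fixed point solves Eq. (9) for all times, with $\varphi(0,t)=1$.

We define $g$ by Eq. (8). Since $\int s^2B\,ds<\infty$, the functions $g$, $g'$ and $g''$ are bounded and continuous on $\overline{\mathbb H}$, and $|cg'|\le c_*S^2<1$. Equation (7) thus holds up to the real axis. The function $f=-{\rm Im}\,g/\pi$ is a $C^2$ solution of Eq. (2), with a positive $C^1$ diffusion coefficient. It vanishes for $|v|\to\infty$, locally uniformly in time.

Suppose that $e^{-2\xi t}f$ had a negative minimum on a strip $0\le t\le t_1$. At that point $\partial_vf=0$ and $\partial_v^2f\ge0$, so that $\partial_tf\ge\xi f$. This would give $\partial_t(e^{-2\xi t}f)>0$, which is impossible. Hence $f\ge0$ and $\int f\,dv=\varphi(0,t)=1$, so $f$ is a classical solution. Its limit $f_\infty$ satisfies $|\varphi_\infty|\le B$ and is also classical.

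Finally, we repeat the argument for $\varphi-\varphi_\infty$, replacing the weight $B$ by $e^{-\xi t}sB$. The corresponding norm is finite on bounded time intervals, by Sec. III B and the bound $|\varphi-\varphi_\infty|\le2B$. The factor $e^{-\xi\tau}s_\tau$ is constant along the characteristics, and $(s\beta)*\beta^{*n}\le s\,\beta^{*(n+1)}$. The estimates (B1) and (B2) therefore carry over and give $|\varphi-\varphi_\infty|\le Ce^{-\xi t}sB$. This implies the uniform convergence of $f$ and $\partial_vf$ stated in Sec. III E.

## Appendix C: Positivity of the linearized solution

Let $\psi_0$ be given by Eq. (29) with $0<\alpha<1$, and let $\psi(w)=\langle\psi_0(w+\ell X)\rangle$ with $\ell>0$. We show that $\gamma=\psi'/(\alpha\psi)$ is continuous on $\overline{\mathbb H}$ and is the Cauchy transform of a strictly positive probability density. Equation (27) reduces to this case by a dilation of $w$.

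By Jensen's inequality, $|\psi_0(w)|\le C(1+|w|)^\alpha$. On the real axis, $\psi_0$ is nonzero almost everywhere, and its phase $\alpha\pi\,\nu_0((x,\infty))$ is nonincreasing. Shifting the contour, we can write $\psi(w)=\int\psi_0(x)K(w-x)\,dx$, where $K$ is the Gaussian of variance $\ell^2$. Thus $\psi$ is entire.

On $\overline{\mathbb H}$, $\psi$ is an average of nonzero numbers in the sector $0\le\arg\le\alpha\pi$, whose opening is less than $\pi$. It therefore lies in this sector and does not vanish. A similar argument is used in [22] for the complex Burgers equation.

For real $x$, a symmetrization gives

$${\rm Im}\,(\psi'\overline\psi)=\frac1{2\ell^2}\iint(x_1-x_2)\,{\rm Im}\big[\psi_0(x_1)\overline{\psi_0(x_2)}\big]K(x-x_1)K(x-x_2)\,dx_1dx_2.\tag{C1}$$

The phase of $\psi_0$ is nonincreasing, is not constant, and varies by less than $\pi$. The integrand is therefore nonpositive, and negative on a set of positive measure. Hence $n(x)=-(\arg\psi)'/(\alpha\pi)$ is continuous, strictly positive and integrable.

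Applying Eq. (6) to $\ln\psi$ and integrating by parts, we obtain

$$\gamma(w)=\int\frac{n(x)}{w-x}\,dx.\tag{C2}$$

This gives $d\ln|\psi(iy)|/dy\sim(\alpha/y)\int n\,dx$ for $y\to\infty$. On the other hand, $|\psi(iy)|\sim y^\alpha$ by dominated convergence. Therefore $\int n\,dx=1$.
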